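\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Mic}{\mathbf{MiC}}
\newcommand{\Pois}{\mathbf{Poiss}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Cot}{\mathrm{T}^*}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{center}
{\Large\bf Monoids in the Cotangent Microbundle Category:\\[0.3em] a Short Proof}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Dherin and Weinstein that a
monoid in the cotangent microbundle category induces, functorially, a Poisson
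structure on its base and a local symplectic groupoid integrating it. The unit
axiom provides the source and the target. Associativity, with a unit as one of
its three arguments, gives three identities between them. The theorem then
follows because the functions vanishing on a lagrangian submanifold are closed
under the Poisson bracket. The proof needs no generating functions, no
construction of a product or an inverse, and no result on symplectic groupoids.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical counterpart of a linear map is a canonical relation, and that of
an algebra is a symplectic manifold $G$ with a unital and associative canonical
relation $\mu$ from $G\times G$ to $G$. Since canonical relations do not always
compose, Cattaneo, Dherin and Weinstein \cite{CDW07} restricted attention to
certain germs of such relations between cotangent bundles. These form a monoidal
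category $\Mic$, the {\bf cotangent microbundle category}. Their main result
\cite[Theorem 5.17]{CDW07} is that a monoid structure on $\Cot M$ makes $M$ a
Poisson manifold and $\Cot M$ a local symplectic groupoid over it, and that
isomorphisms of monoids preserve both structures. They also show that every
monoid morphism induces a Poisson map.

There are two earlier approaches to this theorem. The original one, which builds
on \cite{CDF05,Dh06}, describes $\mu$ in charts by a generating function. The
brackets are found by differentiating the associativity equation twice, and
further computations show that the results glue and behave well under morphisms.
The second belongs to \cite{CDW13}, where monoids are shown to be equivalent to
Poisson manifolds. There, a monoid is identified with a germ of symplectic
groupoid, with its product and inverse, and a monoid morphism with a germ of
lagrangian subgroupoid. Poisson structures and Poisson maps then come from the
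theory of these objects \cite{CoDW87,Ca04}.

In this paper, we go from the monoid to the Poisson bracket directly. The unit
axiom attaches to each $g$ near $M$ the unique points $s(g),t(g)\in M$ for which
$(g,s(g),g)$ and $(t(g),g,g)$ lie in $\mu$. Associativity shows that
$$s(a)=t(b),\qquad s(c)=s(b),\qquad t(c)=t(a)\qquad\text{for }(a,b,c)\in\mu .$$
We read these identities as functions vanishing on the lagrangian submanifold
$\mu$, and take their brackets. The first identity makes $s$ Poisson and $t$
anti-Poisson, and the other two make $s$ and $t$ commute. One more bracket
handles morphisms.

The ingredients are known; our contribution is the shortcut that joins them. The
three identities hold for all monoids in the category of sets and relations (see
\cite{Za90,CDS20}). Their analogue for morphisms is an argument of Zakrzewski
\cite[I, Lemma 2.4]{Za90}, also used in \cite{CDW13}. Deducing brackets from the
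graph of a multiplication is the method of coisotropic calculus, which
Weinstein \cite{We88} applied to groupoids. The point here is that this method
does not need $\mu$ to be the graph of a map, nor inverses to exist. We prove
everything we use, apart from the implicit and inverse function theorems.

In Section \ref{sec:cat}, we recall $\Mic$ and show that its morphisms may be
handled as ordinary relations. Section \ref{sec:functor} proves the theorem. The
last two sections are complements on which the proof does not depend. In Section
\ref{sec:product}, we recover the product and the inverse, which the definition
of local symplectic groupoid in \cite{CDW07} leaves out. In Section
\ref{sec:gen}, we check that our structures are given by the formulas of
\cite{CDW07}. We do not treat the converse problem of constructing a monoid from
a Poisson structure, for which see \cite{CDW07,CDW13}.

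\section{The category}\label{sec:cat}

In this section, we define the morphisms of $\Mic$ and prove the one fact we need
about their composition: the middle point is a smooth function of the two ends.

We identify a manifold $M$ with the zero section of $\Cot M$. In cotangent
coordinates $(p,x)$, the symplectic form is $\omega=dp\wedge dx$ and the bracket
is $\{F,F'\}=\partial_xF\,\partial_pF'-\partial_pF\,\partial_xF'$. A bar reverses
the sign of both. We use the inverse function theorem in the following standard
form.\footnote{For equal dimensions, see \cite[Ch.~1, \S8, Exercise 14]{GP74}.
The general case follows by thickening the domain with the normal bundle of the
immersion.}
\begin{itemize}
\item[(E)] If a smooth map embeds a closed submanifold $Z$ of its domain, and its
differential is injective at each point of $Z$, then it embeds a neighborhood of
$Z$.
\end{itemize}

\begin{Definition}
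For a smooth map $\phi:N\to M$, let
$\Gamma_\phi=\{(\phi(y),y):y\in N\}$. A {\bf morphism}
$(L,\phi):\Cot M\to\Cot N$ is a germ along $\Gamma_\phi$ of a lagrangian
submanifold $L$ of $\overline{\Cot M}\times\Cot N$ which contains $\Gamma_\phi$
and is transverse along it to $\Tan M\times\mathrm V(\Cot N)$. Here $\mathrm V$
denotes the vertical bundle. We call $\phi$ the {\bf base map}.
\end{Definition}

In \cite{CDW07}, $L$ is presented as the image of an embedding, of which only the
image is retained. In cotangent coordinates $(p,x)$ on $\Cot M$ and $(q,y)$ on
$\Cot N$, the bundle $\Tan M\times\mathrm V(\Cot N)$ is the kernel of $d(p,y)$.
Transversality therefore means that $(p,y)$ are coordinates on $L$. Thus, near
each point of $\Gamma_\phi$, $L$ is given by equations
\begin{equation}\label{eq:local}
x=A(p,y),\quad q=B(p,y),\qquad\text{with}\quad A(0,y)=\phi(y),\quad B(0,y)=0 .
\end{equation}

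The next definition spares us from keeping track of shrinking neighborhoods.

\begin{Definition}
A {\bf micropoint} of $\Cot M$ is a sequence converging to a point of $M$, two
sequences being identified when they eventually agree. It {\bf lies in $M$} if
its terms eventually do. For a morphism $(L,\phi)$ and micropoints $g,h$, we
write $(g,h)\in L$ if the sequence of pairs converges to a point of $\Gamma_\phi$
and eventually lies in $L$.
\end{Definition}

This does not depend on the representative of the germ $L$. Germs of maps are
applied to micropoints term by term. A set is a neighborhood of a point exactly
when it eventually contains every sequence converging to that point. Hence a
morphism is determined by its micropoints, and an identity that holds on the
micropoints of $L$ holds on a neighborhood of $\Gamma_\phi$ in $L$.

The following lemma is the composition theorem of \cite{CDW07,CDW10}, with the
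middle point retained.

\begin{Lemma}\label{lem:comp}
Given morphisms $(L,\phi):\Cot M\to\Cot N$ and $(L',\phi'):\Cot N\to\Cot P$,
there are a morphism $(L'\circ L,\phi\circ\phi')$ and a germ of a smooth map
$m:L'\circ L\to\Cot N$ such that, for all micropoints $g,h,k$,
$$(g,h)\in L\ \text{ and }\ (h,k)\in L'\quad\Longleftrightarrow\quad
(g,k)\in L'\circ L\ \text{ and }\ h=m(g,k).$$
\end{Lemma}

\begin{proof}
Let $W$ be the set of triples $(g,h,k)$ of ordinary points with $(g,h)\in L$ and
$(h,k)\in L'$. Let $Z\subset W$ consist of the triples
$(\phi(\phi'(z)),\phi'(z),z)$, $z\in P$. Write $L$ as in \eqref{eq:local}, and
$L'$ likewise as $y=A'(q,z)$, $r=B'(q,z)$. Near a point of $Z$, the set $W$ is
parametrized by the solutions $(p,q,z)$ of
$$q=B\big(p,A'(q,z)\big).$$
The right-hand side vanishes identically for $p=0$, so the implicit function
theorem determines $q$ as a smooth function of $(p,z)$. Thus, near $Z$, $W$ is a
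submanifold with coordinates $(p,z)$.

These coordinates are functions of $(g,k)$. By (E), the projection
$(g,h,k)\mapsto(g,k)$ embeds a neighborhood of $Z$ in $W$. Let $L'\circ L$ be the
image and $m$ the middle component of the inverse. The image contains
$\Gamma_{\phi\circ\phi'}$ and has coordinates $(p,z)$. It is lagrangian, since it
has half the ambient dimension and the three symplectic forms have the same
pullback to $W$. Both sides of the equivalence say that $(g,h,k)$ converges to a
point of $Z$ and eventually lies in $W$.
\end{proof}

On micropoints, then, composition is the usual composition of relations. The
identities are the diagonals, and the tensor product is the cartesian product,
with unit the one-point object $\mathbf E$. Since morphisms are determined by
their micropoints, $\Mic$ inherits the axioms of a monoidal category from sets
and relations. The only morphism $\mathbf e:\mathbf E\to\Cot M$ is the zero
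section, because a lagrangian submanifold containing $M$ agrees with $M$ near it.

\section{The Poisson functor}\label{sec:functor}

In this section, we obtain the source and the target from the unit axiom, derive
the identities they satisfy, and take brackets. We begin with the definitions of
\cite{CDW07}.

\begin{Definition}
A {\bf monoid} in $\Mic$ is an object $G=\Cot M$ with a morphism
$\mu:G\otimes G\to G$ such that
$$\mu\circ(\mu\otimes\id)=\mu\circ(\id\otimes\mu),\qquad
\mu\circ(\id\otimes\mathbf e)=\mu\circ(\mathbf e\otimes\id)=\id .$$
A {\bf monoid morphism} is a morphism $L:\Cot M\to\Cot N$ between monoids with
$L\circ\mu_M=\mu_N\circ(L\otimes L)$. The condition $L\circ\mathbf e=\mathbf e$ is
automatic.
\end{Definition}

\begin{Definition}\label{def:gpd}
A {\bf local symplectic groupoid} integrating a Poisson manifold $M$ is a
symplectic manifold containing $M$ as a lagrangian submanifold, with two
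submersions $s,t$ from a neighborhood of $M$ to $M$ such that:
\begin{itemize}
\item[(1)] $s$ and $t$ restrict to the identity on $M$;
\item[(2)] $s$ is Poisson and $t$ is anti-Poisson;
\item[(3)] $\{s^*f,t^*f'\}=0$ for all $f,f'\in C^\infty(M)$.
\end{itemize}
An {\bf isomorphism} is a germ of symplectomorphism, along the bases, that
carries one base onto the other and intertwines the sources and the targets.
\end{Definition}

For micropoints $a,b,g$, let $ab$ be the set of all $c$ with $(a,b,c)\in\mu$, and
$L(g)$ the set of all $h$ with $(g,h)\in L$. These sets may be empty. We extend
the notation to sets of micropoints by taking unions. By Lemma \ref{lem:comp},
associativity and the morphism condition read
$$(ab)c=a(bc),\qquad L(ab)=L(a)L(b).$$
Since base maps compose, the unit axioms force both components of the base map of
$\mu$ to be the identity. It is therefore the diagonal $\Delta:M\to M\times M$.

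\begin{Lemma}\label{lem:unit}
There are germs along $M$ of smooth maps $s,t:G\to M$, equal to the identity on
$M$, such that, for every micropoint $a$ and every micropoint $u$ lying in $M$,
$$au=\begin{cases}\{a\}&\text{if }u=s(a),\\ \emptyset&\text{otherwise,}\end{cases}
\qquad
ua=\begin{cases}\{a\}&\text{if }u=t(a),\\ \emptyset&\text{otherwise.}\end{cases}$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:comp} to $\mu\circ(\id\otimes\mathbf e)=\id$. The middle
point $m(a,a)$ has the form $(a,s(a))$ with $s(a)\in M$, and the lemma says that
$c\in au$ if and only if $c=a$ and $u=s(a)$. For $x\in M$, the triple
$(x,s(x),x)$ lies in $\Gamma_\Delta$, so $s(x)=x$. The other unit axiom gives $t$.
\end{proof}

\begin{Lemma}\label{lem:id}
If $c\in ab$, then
\begin{equation}\label{eq:three}
s(a)=t(b),\qquad s(c)=s(b),\qquad t(c)=t(a).
\end{equation}
If $(L,\phi):\Cot M\to\Cot N$ is a monoid morphism and $h\in L(g)$, then
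\begin{equation}\label{eq:morph}
s_M(g)=\phi(s_N(h)),\qquad t_M(g)=\phi(t_N(h)).
\end{equation}
\end{Lemma}

\begin{proof}
If $c\in ab$, then $c$ belongs to each of the sets
$$\big(a\,s(a)\big)b=a\big(s(a)\,b\big),\qquad
(ab)\,s(c)=a\big(b\,s(c)\big),\qquad
t(c)\,(ab)=\big(t(c)\,a\big)b .$$
So $s(a)\,b$, $b\,s(c)$ and $t(c)\,a$ are nonempty, and Lemma \ref{lem:unit}
gives \eqref{eq:three}.

If $h\in L(g)$, put $u=\phi(s_N(h))$. Then $s_N(h)\in L(u)$, because $L$ contains
$\Gamma_\phi$. Hence $h\in L(g)L(u)=L(gu)$. So $gu$ is nonempty, that is,
$u=s_M(g)$. Multiplying on the left instead gives the identity for the targets.
\end{proof}

We now choose representatives of $\mu$ and $L$ so small that \eqref{eq:three} and
\eqref{eq:morph} hold at all of their ordinary points. By Lemma \ref{lem:unit},
$\mu$ contains $(g,s(g),g)$ and $(t(g),g,g)$ for all $g$ in a neighborhood of $M$.

\begin{Lemma}\label{lem:bracket}
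If two functions vanish on a lagrangian submanifold, so does their Poisson
bracket.
\end{Lemma}

\begin{proof}
Along the submanifold, the hamiltonian vector field of the first function is
symplectically orthogonal to it, hence tangent to it. It therefore annihilates the
second function there.
\end{proof}

\begin{Proposition}\label{prop:gpd}
The formula $\{f,f'\}_M:=\{s^*f,s^*f'\}|_M$ defines a Poisson structure on $M$,
and $(s,t):\Cot M\rightrightarrows M$ is a local symplectic groupoid integrating
it.
\end{Proposition}

\begin{proof}
The maps $s$ and $t$ are retractions onto $M$, hence submersions near $M$. By
\eqref{eq:three}, the functions $f(s(a))-f(t(b))$, for $f\in C^\infty(M)$, vanish
on the lagrangian submanifold $\mu$ of $\overline G\times\overline G\times G$.
Taking the bracket of two of them gives
$$\{s^*f,s^*f'\}(a)+\{t^*f,t^*f'\}(b)=0\qquad\text{for }(a,b,c)\in\mu .$$
At the points $(x,x,x)$, this says that $\{t^*f,t^*f'\}|_M=-\{f,f'\}_M$. At the
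points $(g,s(g),g)$ and $(t(g),g,g)$, it then says that
$$\{s^*f,s^*f'\}=s^*\{f,f'\}_M,\qquad \{t^*f,t^*f'\}=-t^*\{f,f'\}_M .$$
Since $s^*$ is an injective algebra homomorphism, $\{\;,\;\}_M$ inherits
skew-symmetry, the Leibniz rule and the Jacobi identity from $\{\;,\;\}$. This
proves the first claim and condition (2) of Definition \ref{def:gpd}.

The functions $f(s(c))-f(s(b))$ and $f'(t(c))-f'(t(a))$ also vanish on $\mu$.
They share only the variable $c$, so their bracket is $\{s^*f,t^*f'\}(c)$. Its
vanishing at the points $(g,s(g),g)$ is condition (3).
\end{proof}

\begin{Proposition}\label{prop:morph}
The base map $\phi:N\to M$ of a monoid morphism $(L,\phi)$ is Poisson. If $L$ is
invertible, then $\phi$ is a diffeomorphism and $L$ is the graph of an isomorphism
$\Psi$ of local symplectic groupoids, with $\Psi|_M=\phi^{-1}$.
\end{Proposition}

\begin{proof}
By \eqref{eq:morph}, the functions $f(s_M(g))-(\phi^*f)(s_N(h))$ vanish on $L$.
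The bracket of two of them, at the point $(\phi(y),y)$, gives
$$\{f,f'\}_M(\phi(y))=\{\phi^*f,\phi^*f'\}_N(y).$$

Suppose that $(L,\phi)$ has an inverse $(L',\phi')$. Then $\phi'=\phi^{-1}$. On
micropoints, $L$ and $L'$ are mutually inverse relations, hence mutually inverse
bijections. So $L$ sends $g$ to the middle point $\Psi(g):=m(g,g)$ of
$L'\circ L=\id$, and $\Psi$ is smooth by Lemma \ref{lem:comp}. In the same way,
$L'$ is the graph of a smooth inverse of $\Psi$. Since the graph $L$ of $\Psi$ is
lagrangian and contains $\Gamma_\phi$, $\Psi$ is a germ of symplectomorphism with
$\Psi|_M=\phi^{-1}$. Now \eqref{eq:morph} reads $s_N\circ\Psi=\Psi\circ s_M$ and
$t_N\circ\Psi=\Psi\circ t_M$.
\end{proof}

Base maps compose contravariantly, so the two propositions together give the
theorem of \cite{CDW07}.

\begin{Theorem}\label{thm:main}
Every monoid $(\Cot M,\mu)$ in $\Mic$ determines a Poisson structure on $M$ and a
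local symplectic groupoid $(s,t):\Cot M\rightrightarrows M$ which integrates it.
Passing to bases and base maps is a contravariant functor $\Mon(\Mic)\to\Pois$
from monoids and monoid morphisms to Poisson manifolds and Poisson maps. An
isomorphism of monoids induces a Poisson diffeomorphism of the bases and an
isomorphism of the local symplectic groupoids.
\end{Theorem}

\section{The groupoid product}\label{sec:product}

The usual definition of a local symplectic groupoid also asks for a product with
lagrangian graph and for an inverse. These are constructed from a monoid in
\cite{CDW13}. Here we obtain them by linear algebra, so that Theorem
\ref{thm:main} holds with that definition as well.

\begin{Proposition}
Near $\Gamma_\Delta$, $\mu$ is the graph of a smooth associative product on the
pairs with $s(a)=t(b)$, whose units are the points of $M$. There is a germ of a
smooth map $a\mapsto a^{-1}$ with $aa^{-1}=t(a)$ and $a^{-1}a=s(a)$. The
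isomorphism $\Psi$ of Proposition \ref{prop:morph} preserves the product.
\end{Proposition}

\begin{proof}
The tangent space of $\mu$ at $(x,x,x)$ contains $(w,ds(w),w)$ and $(dt(w),w,w)$
for every $w\in\Tan_xG$. Suppose it contains a vector with two zero components and
remaining component $v$. By isotropy, $\omega(v,w)=0$ for all $w$, so $v=0$. Hence
the three projections $\mu\to G\times G$ are immersions along $\Gamma_\Delta$. By
\eqref{eq:three}, they take values in
$$\{s(a)=t(b)\},\qquad\{t(a)=t(c)\},\qquad\{s(b)=s(c)\}.$$
Like $\mu$, these are manifolds of dimension $3\dim M$. By (E), each projection is
a diffeomorphism from a neighborhood of $\Gamma_\Delta$ onto a neighborhood of the
diagonal of $M\times M$ in the corresponding manifold.

The first projection gives the product, and the monoid axioms give its
associativity and its units. The second shows that, for micropoints with
$t(a)=t(c)$, the equation $ab=c$ has a unique solution $b$, which is smooth in
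$(a,c)$. Let $a^{-1}$ be the solution for $c=t(a)$. Then
$a(a^{-1}a)=t(a)\,a=a\,s(a)$, and uniqueness gives $a^{-1}a=s(a)$. The last claim
is the equation $L(ab)=L(a)L(b)$.
\end{proof}

\section{Generating functions}\label{sec:gen}

We finish by comparing our structures with those of \cite{CDW07}. In a chart of
$M$, write the points of $\mu$ as $\big((p_1,x_1),(p_2,x_2),(p_3,x)\big)$. By
\eqref{eq:local}, $(p_1,p_2,x)$ are coordinates on $\mu$. Since $\mu$ is
lagrangian, the form $x_1dp_1+x_2dp_2+p_3dx$ is closed on it. A local primitive
$S(p_1,p_2,x)$ is a {\bf generating function}:
$$x_1=\nabla_{p_1}S,\qquad x_2=\nabla_{p_2}S,\qquad p_3=\nabla_xS .$$
For $g=(p,x)$, the points $(g,s(g),g)$ and $(t(g),g,g)$ have coordinates $(p,0,x)$
and $(0,p,x)$. Therefore
$$s(p,x)=\nabla_{p_2}S(p,0,x),\qquad t(p,x)=\nabla_{p_1}S(0,p,x).$$
As $s(0,x)=x$, the bracket of Proposition \ref{prop:gpd} is
$$\{x^i,x^j\}_M
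=\Big(\frac{\partial s^j}{\partial p_i}-\frac{\partial s^i}{\partial p_j}\Big)(0,x)
=\Big(\frac{\partial^2S}{\partial p_{1,i}\,\partial p_{2,j}}
-\frac{\partial^2S}{\partial p_{1,j}\,\partial p_{2,i}}\Big)(0,0,x).$$
These are the formulas of \cite[Proposition 5.12]{CDW07}. They agree on
overlapping charts because $s$, $t$ and the bracket were defined globally.

\begin{Example}
Let $M=\R^d$ and $S=(p_1+p_2)x+p_1^{\top}Cp_2$, where $C$ is any real matrix. This
solves the associativity equation \cite{Dh06}, and $\mu$ consists of the triples
$$a=(p_1,\,x+Cp_2),\qquad b=(p_2,\,x+C^{\top}p_1),\qquad c=(p_1+p_2,\,x).$$
Here $s(p,x)=x+C^{\top}p$ and $t(p,x)=x+Cp$. The identities \eqref{eq:three} can
be read off directly, and the Poisson structure is the constant one,
$C-C^{\top}$.
\end{Example}

\end{document}
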